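\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{appprop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ab}{\mathrm{Ab}}
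\newcommand{\Catp}{\mathrm{Cat}^p_\infty}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Pn}{\mathrm{Pn}}
\newcommand{\Tw}{\mathrm{Tw}}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\colim}{colim}

\title{Hermitian $K$-theory of form categories: from descent to excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Marlowe and Schlichting that a complicial exact form category and its derived Poincar\'e $\infty$-category have naturally equivalent Grothendieck-Witt spectra, whether or not $2$ is invertible. The main step is that the higher cohomology of a certain three-term \v{C}ech complex of forms is homotopy invariant.
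\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When $2$ is not invertible, a duality on a category does not determine a notion of quadratic form, and hermitian $K$-theory takes a functor of forms as part of its input. There are two frameworks for this. Schlichting \cite{Sch21}, \cite{Sch24} works with an exact category and a quadratic functor to abelian groups. Calm\`es, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus and Steimle \cite{CDH1}, \cite{CDH2} work with a stable $\infty$-category and a quadratic functor to spectra. Marlowe and Schlichting \cite{MS24} showed how to derive the first kind of structure into the second, and proved that the two theories agree. We give a simpler proof of their main result, which is Theorem \ref{main} below.

\begin{introthm}[Marlowe-Schlichting]\label{A}
Let $(\E,Q,\D,\eta,w)$ be a complicial exact form category with weak equivalences and strong duality. Then $(L_w\E,\RR Q)$ is a Poincar\'e $\infty$-category, and the localisation $\gamma:\E\to L_w\E$ induces an equivalence of spectra
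\[
\GW(\E,Q,w)\xrightarrow{\ \simeq\ }\GW(L_w\E,\RR Q),
\]
natural in nonsingular exact form functors.
\end{introthm}

The hypotheses are those of \cite{MS24}. In particular, neither $Q$ nor the form functors need be compatible with the complicial structure. For an exact form category without weak equivalences, the spectrum $\GW(\E,Q)$ is that of its category of bounded complexes, which deloops the Grothendieck-Witt space of $\E$ by \cite[Th.\ 10.5]{Sch24}. So the second theorem of \cite{MS24} is a special case.

\begin{introcor}
An exact form category $(\E,Q)$ with strong duality has the same Grothendieck-Witt spectrum as its bounded derived $\infty$-category with the derived Poincar\'e structure.
\end{introcor}

The functor $\RR Q$ is the $2$-excisive approximation of the left Kan extension $\gamma_!Q$. The difficulty is to show that this approximation leaves the space of forms unchanged. The first stage of Goodwillie's construction can be carried out in $\E$, where it is a \v{C}ech complex of $Q$ for the path deflation $Px\to x$. Its zeroth cohomology is $Q(x)$. Its higher cohomology is homotopy invariant, and therefore stays in negative homotopical degrees after Kan extension. This is the whole argument for excision (Proposition \ref{key}).

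\subsection*{Relation to other work}
Before \cite{MS24}, the comparison was known when $2$ is invertible \cite[App.\ B]{CDH2} and for split exact categories \cite{HS}. The plan of comparing spaces of nondegenerate forms in each simplicial degree comes from \cite[App.\ B]{CDH2} and \cite{MS24}, and we keep it. From \cite{MS24} we also take three ideas: splitting off contractible summands, passing from Frobenius equivalences to $w$ by a filtered colimit, and testing on degenerate diagrams with the help of adjoint functors. The proof differs from theirs in three places.
\begin{enumerate}[label=(\roman*)]
\item In \cite[\S\S2.4--2.5]{MS24}, excision is proved by building a simplicial model of the derived functor, proving a cofinality theorem for it, and analysing its linear part using homotopy fixed points. The \v{C}ech argument replaces all three steps.
\item The flag and arrow categories are treated separately in \cite[\S3.3, \S4.3]{MS24}, each first for Frobenius equivalences and then in general. Here a single argument covers both, for every $w$.
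\item We compute only the first bonding map, and only up to an automorphism. This suffices because the Grothendieck-Witt spectrum of \cite{CDH2} is a suspension spectrum.
\end{enumerate}
No result of \cite{MS24} is used. Besides the definitions of the two spectra, we use general facts on localisation \cite{Cis19}, Frobenius categories \cite{Sch11}, excisive approximation \cite{HA} and Poincar\'e $\infty$-categories \cite{CDH1}, \cite{CDH2}. These are stated where they are needed.

\subsection*{A note on organisation}
We construct the derived Poincar\'e category in \S\ref{s2}, compare spaces of forms and diagram categories in \S\ref{s3}, and compare spectra in \S\ref{s4}. Appendix \ref{app} collects standard properties of complicial exact categories that do not involve forms.

\subsection*{Notation and conventions}
Abelian groups are regarded as spectra in degree $0$, and limits and Kan extensions are taken in spectra unless we say otherwise. We write $\gamma$ for any localisation functor, $f^*$ for restriction of presheaves along $f$, and $f_!$ for the left adjoint of $f^*$. The core of an $\infty$-category $\C$ is $\C^\simeq$.

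\section{From descent to excision}\label{s2}

\subsection{Recollections on form categories and Poincar\'e categories}
Let $\mathscr C_\Z$ be the category of bounded complexes of finitely generated free abelian groups. By a \emph{form category} we always mean a small complicial exact form category with weak equivalences and strong duality. It has the following structure.
\begin{enumerate}[label=(\roman*)]
\item An exact category $\E$ with a class $w$ of weak equivalences. The class contains the isomorphisms and is closed under 2-of-3, retracts, pushouts along inflations and pullbacks along deflations.
\item An associative, unital, biexact action $\otimes$ of $\mathscr C_\Z$ on $\E$, such that the product of a chain homotopy equivalence and a weak equivalence is a weak equivalence.
\item An exact functor $\D:\E^\op\to\E$ preserving $w$, a natural weak equivalence $\eta:1\to\D\D$ with $\D(\eta_x)\eta_{\D x}=1$, and compatible natural isomorphisms $\D(K\otimes x)\cong K^\vee\otimes\D x$. We put $B(x,y)=\Hom(x,\D y)$, with the symmetry $f\mapsto\D(f)\eta_y$.
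\item A functor $Q:\E^\op\to\Ab$, written $f\mapsto f^\bullet$ on maps, with $Q(0)=0$ and a natural decomposition, compatible with the symmetry,
\begin{equation}\label{sum}
Q(x\oplus y)\cong Q(x)\oplus Q(y)\oplus B(x,y).
\end{equation}
For $\xi\in Q(x)$, the pullback of $\xi$ along the codiagonal has a component $\rho(\xi)\in B(x,x)$. For each conflation $k\overset{i}\rightarrowtail y\twoheadrightarrow x$ the following sequence is required to be exact:
\begin{equation}\label{lex}
0\to Q(x)\to Q(y)\xrightarrow{(i^\bullet,\ \D(i)\rho)}Q(k)\oplus B(y,k).
\end{equation}
\end{enumerate}
A morphism of form categories is a nonsingular exact form functor. This is an exact functor $F$ preserving $w$, with a map $Q\to F^*Q'$ for which the image $\varphi_x:F\D x\to\D'Fx$ of $1_{\D x}\in B(\D x,x)$ is always a weak equivalence.

Let $C$ be the complex $\Z\xrightarrow{1}\Z$ in degrees $1,0$, and let $P=C^\vee$. We abbreviate $K\otimes x$ to $Kx$. There is a natural inflation $x\rightarrowtail Cx$ and a natural deflation $Px\twoheadrightarrow x$. An object is \emph{contractible} if it is a retract of some $Cu$. A conflation is \emph{Frobenius} if $\Hom(-,p)$ takes it to a short exact sequence for each contractible $p$. By \cite[Lem.\ A.2.16]{Sch11}, these conflations make $\E$ a Frobenius exact category. Its projective-injective objects are the contractible ones, and $Px\to x$ is a Frobenius deflation. Note that $Px$ is contractible, and hence that $\D$ preserves contractible objects. The localisation $L_w\E$ is stable (Proposition \ref{basic}).

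A functor $\Psi:\C^\op\to\Sp$ on a stable $\infty$-category is \emph{quadratic} if it is reduced and $2$-excisive. Its polarisation $B_\Psi$ is defined by the splitting analogous to \eqref{sum}. The polarisation is exact in each variable, and if it vanishes then $\Psi$ is exact \cite[Prop.\ 1.1.13]{CDH1}. The pair $(\C,\Psi)$ is \emph{Poincar\'e} if $B_\Psi(x,y)\simeq\map(x,\D y)$ for a functor $\D$, and the symmetry carries $1_{\D x}$ to an equivalence $x\to\D\D x$. Poincar\'e categories and duality-preserving functors form the $\infty$-category $\Catp$. We write $(\C,\Psi)^{[1]}=(\C,\Sigma\Psi)$.

\subsection{Deriving presheaves}
In this subsection $\E$ and $\E'$ are complicial exact categories with weak equivalences, that is, they carry the structure (i) and (ii).

\begin{lemma}\label{bc}
Let $s:\E\to\E'$ have a right adjoint $r$, and suppose that both preserve weak equivalences. Write $\bar s,\bar r$ for the induced functors on localisations. For every presheaf $G$ on $\E'$, the canonical map $\gamma_!s^*G\to\bar s^*\gamma_!G$ is an equivalence.
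\end{lemma}

\begin{proof}
The unit and counit descend to an adjunction $\bar s\dashv\bar r$. On presheaves we get adjunctions $s^*\dashv r^*$ and $\bar s^*\dashv\bar r^*$. The map in question is obtained from the equivalence $r^*\gamma^*\simeq\gamma^*\bar r^*$ by passing to left adjoints.
\end{proof}

The lemma applies to $K\otimes-$, whose right adjoint is $K^\vee\otimes-$. It also applies to any functor $\E^a\to\E^b$ whose components are direct sums of coordinates; the right adjoint is given by the transposed matrix.

\begin{lemma}\label{sift}
For $G:\E^\op\to\Ab$, the presheaf $\Omega^\infty\gamma_!G$ is the left Kan extension, in spaces, of the underlying presheaf of sets.
\end{lemma}

\begin{proof}
The value $\gamma_!G(c)$ is a colimit over $(c\downarrow\gamma)^\op$. Since $\gamma$ preserves finite products, this $\infty$-category has finite coproducts, so it is sifted. On connective spectra, $\Omega^\infty$ preserves sifted colimits \cite[Prop.\ 1.4.3.9]{HA}.
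\end{proof}

\begin{definition}
Let $G:\E^\op\to\Ab$ and $G':(L_w\E)^\op\to\Sp$. A map $G\to\gamma^*G'$ is a \emph{presentation} of $G'$ if $\Omega^\infty\gamma_!G\to\Omega^\infty G'$ is an equivalence.
\end{definition}

\begin{lemma}\label{closure}
Presentations are stable under retracts, and under restriction along functors $s$ as in Lemma \ref{bc}. If a cospan $G_1\to G_0\leftarrow G_2$ presents $G_1'\to G_0'\leftarrow G_2'$ termwise and $G_1\to G_0$ is surjective, then the pullback of the first in abelian groups presents the pullback of the second.
\end{lemma}

\begin{proof}
Retracts are clear, and restriction is Lemma \ref{bc}. By surjectivity, the pullback in abelian groups is also a pullback in spectra. Both $\gamma_!$ and $\Omega^\infty$ preserve such pullbacks.
\end{proof}

\subsection{The derived Poincar\'e category}
Fix a form category $\E$ and put $\C=L_w\E$. We recall Goodwillie's construction from \cite[\S6.1.1]{HA}. For $c\in\C$, let $(c_S)$ be the cube, contravariant in $S\subset\{1,2,3\}$, with $c_\emptyset=c$, $c_{\{i\}}=0$ and all square faces cartesian. For $F:\C^\op\to\Sp$ put
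\[
T_2F(c)=\lim_{S\neq\emptyset}F(c_S),\qquad P_2F=\colim\,(F\to T_2F\to T_2^2F\to\cdots).
\]
Then $P_2F$ is the initial $2$-excisive functor under $F$, and it is reduced if $F$ is. We have $\gamma_!Q(0)=\colim_{\E^\op}Q=Q(0)=0$, so we may make the following definition.

\begin{definition}
The \emph{derived quadratic functor} of $Q$ is $\RR Q=P_2\gamma_!Q$. We write $\LL\E=(L_w\E,\RR Q)$.
\end{definition}

Remark \ref{same} checks that this is the functor of \cite{MS24}.

\begin{proposition}\label{key}
The map $Q\to\gamma^*\RR Q$ is a presentation.
\end{proposition}

\begin{proof}
Put $F=\gamma_!Q$. We will show that the cofibre of $F\to T_2F$ has homotopy only in negative degrees. Then $\Omega^\infty F\to\Omega^\infty T_2F$ is an equivalence. Since $\Omega^\infty$ commutes with $T_2$ and with sequential colimits, so is $\Omega^\infty F\to\Omega^\infty P_2F$.

For $x\in\E$ let $x_S$ be the fibre product over $x$ of copies of $Px$ indexed by $S$, so that $x_\emptyset=x$. Define a presheaf of spectra on $\E$ by
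\[
\Phi(x)=\cof\Bigl(Q(x)\to\lim_{S\neq\emptyset}Q(x_S)\Bigr).
\]
The functor $\gamma$ kills $Px$ and preserves pullbacks along deflations, so it carries $(x_S)$ to Goodwillie's cube on $\gamma x$. Moreover $x_S=K_S\otimes x$, where $K_S$ is the corresponding fibre power of $P\to\Z$. Lemma \ref{bc} and the exactness of $\gamma_!$ therefore give
\[
\gamma_!\Phi\simeq\cof(F\to T_2F).
\]

\emph{Step 1: $\Phi$ lies in negative degrees.} The limit defining $\Phi(x)$ has no positive homotopy. Its $\pi_0$ consists of the triples $\xi_1,\xi_2,\xi_3\in Q(Px)$ with $\mathrm{pr}_1^\bullet\xi_a=\mathrm{pr}_2^\bullet\xi_b$ on $Px\times_xPx$ for $a<b$. Restricting to the diagonal shows that the three forms equal a single form $\xi$. Let $i:k\to Px$ be the kernel of $Px\to x$. Then $Px\times_xPx\cong Px\oplus k$, with projections $(1,0)$ and $(1,i)$. By \eqref{sum}, the condition on $\xi$ says that $i^\bullet\xi=0$ and $\D(i)\rho(\xi)=0$. By \eqref{lex}, the group of such $\xi$ is $Q(x)$.

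\emph{Step 2: $\Phi(x)\to\Phi(x\oplus p)$ is an equivalence for contractible $p$.} The Frobenius deflation $Pp\to p$ splits, so its kernel $k$ is contractible. Hence
\[
(x\oplus p)_S\cong x_S\oplus p\oplus k_{1,S}\oplus k_{2,S}\oplus k_{3,S},
\]
naturally in $S$, where $k_{i,S}$ is $k$ if $i\in S$ and $0$ otherwise. Expand $Q$ of this sum using \eqref{sum}. We must show that every summand other than $Q(x_S)$ is a cartesian cube of spectra. A summand that does not involve $x_S$ involves at most two of the $k_{i,S}$. It is thus constant in one direction, and so cartesian.

The remaining summands are $B(x_S,p)$ and $B(x_S,k_{i,S})$. Each square face of $(x_S)$ is a pullback of Frobenius deflations, and so gives a Frobenius conflation
\[
x_{S\cup\{a,b\}}\rightarrowtail x_{S\cup\{a\}}\oplus x_{S\cup\{b\}}\twoheadrightarrow x_S.
\]
For contractible $u$, the functor $B(-,u)=\Hom(-,\D u)$ takes this to a short exact sequence, and hence takes the face to a cartesian square of spectra. So in each of the remaining cubes the two opposite faces $i\in S$ and $i\notin S$ are cartesian, and the cube is cartesian.

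\emph{Step 3: $\gamma_!\Phi$ lies in negative degrees.} By Step 2 and Proposition \ref{basic}\ref{frob}, $\Phi$ descends to a presheaf $\bar\Phi$ on the localisation $L_h\E$ at the Frobenius equivalences. Thus $\gamma_!\Phi\simeq\pi_!\bar\Phi$ for the left exact functor $\pi:L_h\E\to\C$. The $\infty$-category $(c\downarrow\pi)$ has finite limits, so $\pi_!\bar\Phi(c)$ is a filtered colimit of values of $\Phi$. Now apply Step 1.
\end{proof}

To state naturality, let $\mathcal H$ be the $\infty$-category of pairs $(\A,q)$, with $\A$ a small additive $\infty$-category and $q:\A^\op\to\Sp$ a reduced functor. A morphism is an additive functor $f$ with a map $q\to f^*q'$. Form categories and Poincar\'e categories both have underlying objects in $\mathcal H$.

\begin{corollary}\label{poincare}
The pair $\LL\E$ is Poincar\'e, its duality is induced by $\D$, and $B$ presents $B_{\RR Q}$. The construction $\LL$ is a functor from form categories to $\Catp$, and $\E\to\LL\E$ is a natural map in $\mathcal H$.
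\end{corollary}

\begin{proof}
The map $B\to\gamma^*B_{\RR Q}$ is a retract of the restriction of $Q\to\gamma^*\RR Q$ along $\oplus:\E^2\to\E$, so it is a presentation. By Lemma \ref{sift}, $\Omega^\infty B_{\RR Q}$ is then the left Kan extension of $\Hom(x,\D y)$ in spaces. Extending in $x$ gives $\Map_\C(-,\gamma\D y)$, which already inverts weak equivalences in $y$. So $\Omega^\infty B_{\RR Q}\simeq\Map_\C(-,\D-)$, and by exactness $B_{\RR Q}\simeq\map_\C(-,\D-)$. The map from $B$ respects the symmetries, so the symmetry takes $1_{\D x}$ to the equivalence $\gamma(\eta_x)$.

By construction, $\E\to\LL\E$ is initial among those maps to a stable $\infty$-category with a quadratic functor which descend to an exact functor on $L_w\E$. For a morphism $\E\to\E'$, the composite $\E\to\LL\E'$ is such a map by Proposition \ref{basic}\ref{stable}. This gives the functor $\LL$ and the natural transformation. The induced functor $\LL\E\to\LL\E'$ preserves the duality because its comparison map is $\gamma(\varphi_x)$.
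\end{proof}

\begin{remark}\label{same}
In \cite[\S2.5]{MS24} the derived functor is defined as $\pi_!P_2Q^{\Delta^\bullet}$, where $Q^{\Delta^\bullet}(x)=|Q(N\Z[\Delta^\bullet]\otimes x)|$ is regarded as a presheaf on $L_h\E$. Left Kan extension along an exact functor preserves quadratic functors \cite[Lem.\ 1.4.1]{CDH1}, so this is $P_2\gamma_!Q^{\Delta^\bullet}$. By Lemma \ref{bc}, $\gamma_!Q^{\Delta^\bullet}$ is the realisation of $[n]\mapsto(\gamma_!Q)(N\Z[\Delta^n]\otimes-)$. This simplicial object is constant at $\gamma_!Q$, because $N\Z[\Delta^n]\to\Z$ is a homotopy equivalence. The two definitions therefore agree. Taking values in $\mathrm D(\Z)$, as is done there, makes no difference, since $\mathrm D(\Z)\to\Sp$ preserves limits and colimits.
\end{remark}

\section{Spaces of forms}\label{s3}

\subsection{Poincar\'e objects}
Let $W(\E)$ be the classifying space of the category of pairs $(x,\xi)$ with $\xi\in Q(x)$ and $\rho(\xi)\in w$, whose morphisms are the weak equivalences respecting the forms. Let $\Pn(\C,\Psi)$ be the space of pairs $(c,\xi)$ with $\xi\in\Omega^\infty\Psi(c)$ inducing an equivalence $c\to\D c$.

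\begin{proposition}\label{pn}
The map $\E\to\LL\E$ induces a natural equivalence $W(\E)\to\Pn(\LL\E)$.
\end{proposition}

\begin{proof}
For a presheaf of spaces $G$ on $\E$, consider the natural map of spaces
\[
\colim_{(w\E)^\op}G\longrightarrow\colim_{(\C^\simeq)^\op}\gamma_!G.
\]
For $G=\Hom(-,t)$ it is the map $|w(\E_{/t})|\to(\C_{/\gamma t})^\simeq$, an equivalence by Proposition \ref{basic}\ref{core}. Both sides preserve colimits in $G$, so it is an equivalence for all $G$.

Take $G$ to be the presheaf of sets $Q$. By Lemma \ref{sift} and Proposition \ref{key}, we obtain an equivalence from the classifying space of all pairs $(x,\xi)$ to the space of all pairs $(c,\xi)$. The subspace $\Pn(\LL\E)$ is a union of components. A pair $(x,\xi)$ maps into it exactly when $\gamma\rho(\xi)$ is invertible, which by Proposition \ref{basic}\ref{sat} means that $\rho(\xi)\in w$.
\end{proof}

\subsection{The hermitian $S_\bullet$-construction and the arrow category}
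Let $\Tw[n]$ be the poset of intervals $(i\le j)$ in $[n]$, ordered by reverse inclusion. For $(\A,q)\in\mathcal H$ we equip $\Fun(\Tw[n],\A)$ and $\Ar\A=\Fun([1],\A)$ with the functors
\begin{equation}\label{diagrams}
q_n(X)=\lim_{\Tw[n]^\op}q\circ X,\qquad q_{\mathrm{ar}}(x\to y)=B_q(y,x)\times_{B_q(x,x)}q(x).
\end{equation}
These constructions are natural in $(\A,q)$ and $[n]$. For a Poincar\'e category $(\C,\Psi)$, the second gives the Poincar\'e category $\Ar(\C,\Psi)$ of \cite[\S2.4]{CDH1}. The first, restricted to diagrams whose squares are cartesian, gives the simplicial Poincar\'e category $\cQ_\bullet(\C,\Psi)$ of \cite[\S2.1]{CDH2}.

Put $m=2n+1$, so that $[m]=[n]\star[n]^\op$, and let $S_m$ denote Waldhausen's construction, with objects $X=(X_{ab})_{0\le a\le b\le m}$. We embed $\Tw[n]$ in the indexing poset by $(i\le j)\mapsto(i,m-j)$. Restriction identifies $S_m\C$ with $\cQ_n\C$. The intervals with $j\le i+1$ are cofinal in $\Tw[n]$, since those contained in a given interval form a zigzag. Hence
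\begin{equation}\label{zigzag}
q_n(X)=q(X_{0,m})\times_{q(X_{0,m-1})}q(X_{1,m-1})\times_{q(X_{1,m-2})}\cdots\times_{q(X_{n-1,n+1})}q(X_{n,n+1}).
\end{equation}

For a form category $\E$, Schlichting makes $\cR_n\E=S_m\E$ and $\Ar\E$ into form categories \cite[\S6]{Sch21}, with the conflations, the weak equivalences and the action taken pointwise. (He uses $[n]^\op\star[n]$. This reverses the simplicial object and does not affect realisations.) The forms on $\Ar\E$ are given by the pullback in \eqref{diagrams}, taken in abelian groups. On $S_m\E$ the duality is $(\D X)_{ab}=\D X_{m-b,m-a}$. A form on $X$ is a compatible family $\xi_{ab}\in Q(X_{ab})$, for $a+b\le m$, together with a symmetric map $\varphi:X\to\D X$ such that
\begin{equation}\label{compat}
\rho(\xi_{ab})=\bigl(X_{ab}\to X_{m-b,m-a}\xrightarrow{\varphi}\D X_{ab}\bigr).
\end{equation}

\begin{lemma}\label{forms}
Restriction identifies the group of forms on $X\in S_m\E$ with the limit of $Q\circ X$ over $\Tw[n]^\op$ in abelian groups.
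\end{lemma}

\begin{proof}
Each $(a,b)$ with $a+b\le m$ has a least element of $\Tw[n]$ above it, namely $(a,\max(b,n+1))$. So a compatible family on $\Tw[n]$ extends uniquely to a compatible family $(\xi_{ab})$, and we must show that there is a unique $\varphi$ to go with it.

A map $X\to Y$ in $S_m\E$ is the same as a map $X_{0m}\to Y_{0m}$ taking each $X_{0a}$ into $Y_{0a}$. Equation \eqref{compat} forces $\varphi_{0m}=\rho(\xi_{0m})$. This defines a map $\varphi$, necessarily symmetric, provided that the pairing $\rho(\xi_{0m})$ vanishes on $X_{0a}\times X_{0,m-a}$ for all $a$. By symmetry we may assume $a\le m-a$. The vanishing then holds because $\xi_{0,m-a}$ is pulled back from $X_{a,m-a}=X_{0,m-a}/X_{0a}$. Finally, \eqref{compat} can be checked after pulling back in both variables along the deflation $X_{0b}\to X_{ab}$, and there both sides are the restriction of $\rho(\xi_{0m})$.
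\end{proof}

In both cases, then, Schlichting's functor of forms is the connective cover of the corresponding functor in \eqref{diagrams} for $q=Q$. Composing with $\E\to\LL\E$ gives maps $\cR_n\E\to\cQ_n\LL\E$ and $\Ar\E\to\Ar\LL\E$ in $\mathcal H$, natural in $\E$ and $[n]$.

\begin{proposition}\label{flags}
The induced maps $\LL\cR_n\E\to\cQ_n\LL\E$ and $\LL\Ar\E\to\Ar\LL\E$ are equivalences of Poincar\'e categories.
\end{proposition}

\begin{proof}
Write $(\E',Q')$ for $\cR_n\E$ or $\Ar\E$, and $(\C',\Psi')$ for the corresponding target. In the second case put $m=2$. In both cases we regard objects as chains $y_1\to\dots\to y_m$. Proposition \ref{basic}\ref{diag} gives $L_w\E'\simeq\C'$, so we must show that the quadratic functor $N=\fib(\RR Q'\to\Psi')$ is zero.

Consider the functor of \emph{split chains}
\[
s:\E^m\to\E',\qquad(x_1,\dots,x_m)\mapsto(x_1\to x_1\oplus x_2\to\dots\to x_1\oplus\dots\oplus x_m).
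\]
It has the right adjoint $y\mapsto(y_1,\dots,y_m)$. By Proposition \ref{key} for $\E'$ and Lemma \ref{closure}, $s^*Q'$ presents $\bar s^*\RR Q'$.

It also presents $\bar s^*\Psi'$. Indeed, \eqref{zigzag} or \eqref{diagrams} expresses $s^*Q'$ as an iterated pullback of abelian presheaves, each of which is $Q$ or $B$ evaluated on sums of coordinates. Each presents the corresponding term for $\bar s^*\Psi'$, by Proposition \ref{key}, Corollary \ref{poincare} and Lemma \ref{closure}. On split chains the maps $Q(X_{i,m-i})\to Q(X_{i,m-i-1})$ and $B(y,x)\to B(x,x)$ are split surjective. So Lemma \ref{closure} applies to each pullback in turn, starting from the right.

It follows that $\Omega^\infty N$ vanishes on split chains. These are closed under sums and shifts in $\C'$. They generate $\C'$ under extensions, since they include the chains $0\to\dots\to0\to c=\dots=c$. As $B_N(X,Y)$ is a retract of $N(X\oplus Y)$, the functor $\Omega^\infty B_N$ vanishes on pairs of split chains. By shifting, so does $B_N$, and hence $B_N=0$. Thus $N$ is exact, and shifting and generation now give $N=0$.
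\end{proof}

\subsection{Shifts}
The form category $\E^{[1]}$ is $\Ar\E$ with the larger class $w_{\mathrm{cone}}$ of maps that induce a weak equivalence on mapping cones. On the other side, the cofibre is a natural Poincar\'e functor $\cof:\Ar(\C,\Psi)\to(\C,\Psi)^{[1]}$, whose effect on forms is part of a natural fibre sequence
\begin{equation}\label{met}
\Psi(y)\to\Psi_{\mathrm{ar}}(x\xrightarrow{f}y)\to\Sigma\Psi(\cof f).
\end{equation}
This restates the identification of $\Ar(\C,\Psi)$ with the metabolic category of $(\C,\Psi)^{[1]}$ in \cite[Lem.\ 2.4.5]{CDH1}.

\begin{corollary}\label{shift}
The cofibre induces a natural equivalence $\LL(\E^{[1]})\simeq(\LL\E)^{[1]}$.
\end{corollary}

\begin{proof}
The functor $\cof:\Ar\C\to\C$ has the fully faithful left adjoint $l(z)=(\Omega z\to0)$, so it is a localisation. By Proposition \ref{basic}\ref{sat} and \ref{diag}, the maps it inverts are, up to equivalence, the images of the maps in $w_{\mathrm{cone}}$. Hence $\cof\circ\gamma$ is the localisation of $\Ar\E$ at $w_{\mathrm{cone}}$. By Proposition \ref{flags} and the universal property, the derived quadratic functor is $P_2\cof_!(\RR Q)_{\mathrm{ar}}$. Finally $\cof_!\simeq l^*$, and $l^*(\RR Q)_{\mathrm{ar}}\to\Sigma\RR Q$ is an equivalence by \eqref{met}.
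\end{proof}

\section{Grothendieck-Witt spectra}\label{s4}

\subsection{The two deloopings}
For a functor $F$ to pointed spaces, defined on form categories or on Poincar\'e categories, put respectively
\[
\Gamma F(\E)=|F(\cR_\bullet(\E^{[1]}))|,\qquad\Gamma F(\C,\Psi)=|F(\cQ_\bullet((\C,\Psi)^{[1]}))|.
\]
A map $\beta:F\to\Omega\Gamma F$ determines a prespectrum $\mathrm{Pre}(F,\beta)$ with terms $\Gamma^nF$ and bonding maps
\[
\Gamma^nF\xrightarrow{\Gamma^n\beta}\Gamma^n\Omega\Gamma F\to\Omega\Gamma^{n+1}F.
\]

Schlichting's spectrum (\cite[\S11]{Sch24}, recalled in \cite[\S4.1, \S4.3]{MS24}) is $\mathrm{Pre}(W,\beta)$ for the following map $\beta$; its $n$-th term is usually written $|W(\cR^{(n)}_\bullet\E^{[n]})|$, which differs from $\Gamma^nW(\E)$ only in the order of the diagram variables. Consider
\begin{equation}\label{bond}
\begin{tikzcd}
W(\E)\ar[r,"I"]&{|W(\cR_\bullet\Ar\E)|}\ar[r,"J"]\ar[d,"\kappa"]&{|W(\cR_\bullet\E^{[1]})|}\\
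&{|wS_\bullet\E|.}&
\end{tikzcd}
\end{equation}
Here $I$ sends $x$ to the $0$-simplex $1_x$, and $J$ enlarges the weak equivalences. The map $\kappa$ forgets forms, restricts to one half of $[n]\star[n]^\op$, and evaluates at one end of the arrow. Our argument works for either choice of half and of end. Schlichting's construction rests on the fact that $\kappa$ is an equivalence, by his additivity theorem. Since $\kappa I$ factors through the contractible space $|wS_0\E|$, this gives a nullhomotopy of $I$, and hence of $JI$. A second nullhomotopy of $JI$ comes from its factorisation through the contractible space of forms on $w_{\mathrm{cone}}$-acyclic arrows. The two together define $\beta:W\to\Omega\Gamma W$.

On the Poincar\'e side, let $\mathrm{Add}$ be the pointed $\infty$-category of \emph{additive} functors from $\Catp$ to spaces: the reduced functors taking split Poincar\'e-Verdier squares to cartesian squares. It contains $\Pn$ and is preserved by $\Gamma$ and by the pointwise loop functor. The kernel of the two face maps on $\cQ_1((\C,\Psi)^{[1]})$ consists of the spans $0\leftarrow x\to0$, and is identified with $(\C,\Psi)$. Regarding these $1$-simplices as loops gives a map $\delta:F\to\Omega\Gamma F$. By \cite[Th.\ 3.3.4]{CDH2}, its adjoint is an equivalence
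\begin{equation}\label{susp}
\Sigma F\xrightarrow{\ \simeq\ }\Gamma F\qquad(F\in\mathrm{Add}),
\end{equation}
where $\Sigma$ is the suspension in $\mathrm{Add}$. The Grothendieck-Witt spectrum of \cite[\S4.2]{CDH2} is associated to the prespectrum $(\Gamma^n\Pn)_n$ with structure maps \eqref{susp}. In other words, it is given by the suspension prespectrum $(\Sigma^n\Pn)_n$ in $\mathrm{Add}$.

\subsection{Comparing Grothendieck-Witt spectra}
Proposition \ref{pn} gives $W\simeq\Pn\circ\LL$. Proposition \ref{flags} and Corollary \ref{shift} give $\Gamma(F\circ\LL)\simeq(\Gamma F)\circ\LL$, naturally in $F$. It remains to identify $\beta$.

\begin{lemma}\label{beta}
Under these equivalences, $\beta$ is the restriction along $\LL$ of a map $\beta':\Pn\to\Omega\Gamma\Pn$ whose adjoint $\Sigma\Pn\to\Gamma\Pn$ is an equivalence in $\mathrm{Add}$.
\end{lemma}

\begin{proof}
For a Poincar\'e category $(\C,\Psi)$ and $x\in\C$, consider the spans in $\Ar\C$
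\[
e_+(x)=[\,1_x\leftarrow(0\to x)\to0\,],\qquad e_-(x)=[\,0\leftarrow(0\to x)\to1_x\,].
\]
The spectrum of forms on either is $\Psi(x)$, since $\Psi_{\mathrm{ar}}(1_x)=\Psi(x)$ and $\Psi_{\mathrm{ar}}(0\to x)=0$. The dual of a span $a\leftarrow l\to b$ has middle term $\D a\times_{\D l}\D b$. In our case this is the fibre of $1_{\D x}\to(\D x\to0)$, which is $(0\to\D x)$. So $e_\pm$ are natural Poincar\'e functors $(\C,\Psi)\to\cQ_1\Ar(\C,\Psi)$.

The composite $\cof\circ e_\pm$ sends $x$ to $0\leftarrow x\to0$. It therefore factors through the kernel of the face maps, by a natural endomorphism $u_\pm$ of $(\C,\Psi)$ which is the identity on $\C$. On forms, $u_\pm$ is the map between the horizontal fibres of
\[
\begin{tikzcd}
\Psi_{\mathrm{ar}}(1_x)\ar[r]\ar[d]&\Psi_{\mathrm{ar}}(0\to x)\ar[d]\\
\Sigma\Psi(0)\ar[r]&\Sigma\Psi(x).
\end{tikzcd}
\]
By \eqref{met}, the map between the vertical fibres is the identity of $\Psi(x)$. So the square is cartesian and $u_\pm$ is an automorphism.

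Now let $(\C,\Psi)=\LL\E$. By \S\ref{s3} and Proposition \ref{basic}\ref{core} and \ref{diag}, diagram \eqref{bond} is naturally equivalent to the diagram formed in the same way from $\Pn$, $\cQ_\bullet$ and $(S_\bullet\C)^\simeq$, with $J$ induced by $\cof$. Each of $e_\pm$ gives a natural path between $I$ and the base point. The two halves of a span $a\leftarrow l\to b$, viewed as an object $X$ of $S_3$, are $X_{01}=\fib(l\to b)$ and $X_{23}=\cof(l\to a)$. For our spans they are
\[
\begin{array}{c|cc}
&X_{01}&X_{23}\\\hline
e_+(x)&(0\to x)&(x\to0)\\
e_-(x)&(\Omega x\to0)&(0\to\Sigma x).
\end{array}
\]
Whichever half and end define $\kappa$, there is thus a sign $\epsilon$ for which $\kappa$ carries the path $e_\epsilon$ into the simplicial subspace of zero objects of $(S_\bullet\C)^\simeq$. That subspace is levelwise contractible, and the nullhomotopy of $\kappa I$ also takes place in it. As $\kappa$ is an equivalence, $e_\epsilon$ represents Schlichting's nullhomotopy of $I$. His second nullhomotopy takes place in the contractible space of zero objects in simplicial degree $0$.

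Hence $\beta$ is the loop $\cof\circ e_\epsilon$, traversed in one direction or the other. Take $\beta'$ to be $\delta\circ\Pn(u_\epsilon)$, followed if necessary by reversal of loops. Its adjoint differs from \eqref{susp} by an automorphism of $\Sigma\Pn$.
\end{proof}

\begin{theorem}\label{main}
For form categories $\E$, localisation induces a natural equivalence of spectra
\[
\GW(\E,Q,w)\xrightarrow{\ \simeq\ }\GW(L_w\E,\RR Q),
\]
which extends the map $W(\E)\to\Pn(\LL\E)$ on zeroth terms.
\end{theorem}

\begin{proof}
By Lemma \ref{beta} and the equivalences preceding it, localisation induces a levelwise equivalence $\mathrm{Pre}(W,\beta)\to\mathrm{Pre}(\Pn,\beta')\circ\LL$. In $\mathrm{Add}$, the adjoint of the $n$-th bonding map of $\mathrm{Pre}(\Pn,\beta')$ is the composite
\[
\Sigma\Gamma^n\Pn\to\Gamma^n\Sigma\Pn\to\Gamma^{n+1}\Pn.
\]
The first map is an equivalence because $\Gamma\simeq\Sigma$ is a left adjoint, and the second is one by Lemma \ref{beta}. By induction on $n$, the map from the suspension prespectrum $(\Sigma^n\Pn)_n$ to $\mathrm{Pre}(\Pn,\beta')$ that extends the identity of $\Pn$ is a levelwise equivalence. Passing to associated spectra proves the theorem.
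\end{proof}

Together with Corollary \ref{poincare}, this proves Theorem \ref{A}.

\appendix
\section{Localising complicial exact categories}\label{app}

Let $\A$ be a category of fibrant objects with localisation $\gamma:\A\to L\A$. We use the following results of Cisinski \cite[7.5.6, 7.6.9, 7.6.13, 7.6.17]{Cis19}, and their duals.
\begin{enumerate}[label=(C\arabic*)]
\item\label{c1} $L\A$ has finite limits, and $\gamma$ preserves the final object and pullbacks along fibrations. A functor to an $\infty$-category with finite limits that preserves these and inverts weak equivalences induces a left exact functor on $L\A$.
\item\label{c2} If $\gamma$ inverts only the weak equivalences, then $|w\A|\simeq(L\A)^\simeq$.
\item\label{c3} $L(\A_{/t})\simeq(L\A)_{/\gamma t}$ for every object $t$.
\item\label{c4} $L\Fun(I,\A)\simeq\Fun(I,L\A)$ for every finite poset $I$.
\end{enumerate}

Let $(\E,w)$ be a complicial exact category with weak equivalences, and put $\C=L_w\E$. The Frobenius structure has a triangulated stable category $\underline\E$. Let $h$ be the class of \emph{Frobenius equivalences}, the maps that are invertible in $\underline\E$. The following facts are standard, and we include the short proofs.

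\begin{appprop}\label{basic}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{stable} $\C$ is stable, and $\gamma$ preserves $0$, pullbacks along deflations and pushouts along inflations. Exact functors preserving $w$ induce exact functors on localisations.
\item\label{frob} A functor inverting the projections $x\oplus p\to x$ with $p$ contractible inverts $h$. The $\infty$-category $L_h\E$ has finite limits, and $\gamma$ induces a left exact functor $\pi:L_h\E\to\C$.
\item\label{sat} A map is inverted by $\gamma$ if and only if it lies in $w$.
\item\label{core} $|w(\E_{/t})|\simeq(\C_{/\gamma t})^\simeq$ for all $t$. In particular $|w\E|\simeq\C^\simeq$.
\item\label{diag} $L_w\Fun(I,\E)\simeq\Fun(I,\C)$ for finite posets $I$, and $L_wS_m\E\simeq S_m\C$.
\end{enumerate}
\end{appprop}

\begin{proof}
Call $k$ \emph{acyclic} if $k\to0$ lies in $w$. Contractible objects are acyclic. A deflation $y\to z$ with kernel $k$ lies in $w$ exactly when $k$ is acyclic: it is the pushout of $k\to0$ along an inflation, and $k\to0$ is a retract of its pullback along itself. Every map $f:x\to y$ factors as
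\begin{equation}\label{fact}
x\to x\oplus Py\twoheadrightarrow y,
\end{equation}
with the second map a Frobenius deflation. So the deflations and $w$ make $\E$ a category of fibrant objects. Dually, the inflations and $w$ make $\E$, and hence each $\E_{/t}$, a category of cofibrant objects. A Frobenius deflation lies in $h$ exactly when its kernel is contractible, and then it splits. So the Frobenius deflations and $h$ also make $\E$ a category of fibrant objects.

(i) By \ref{c1} and its dual, only stability needs proof. The conflation $\Z[-1]\otimes x\rightarrowtail Px\twoheadrightarrow x$ shows that the loop functor of $\C$ is induced by $\Z[-1]\otimes-$. It is therefore invertible, and $\C$ is stable \cite[Cor.\ 1.4.2.27]{HA}.

(ii) For $f\in h$, the first map in \eqref{fact} is a section of such a projection, and the second is isomorphic to one. In particular $h\subset w$. The rest is \ref{c1}.

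(iii) Acyclicity satisfies 2-of-3 in conflations. A retract in $\underline\E$ of an acyclic object $a$ is a retract in $\E$ of $a\oplus p$ with $p$ contractible, so it is acyclic. The acyclic objects therefore form a thick subcategory of $\underline\E$. A map $f$ is invertible in the Verdier quotient exactly when the deflation in \eqref{fact} has acyclic kernel, that is, when $f\in w$. The functor to this quotient factors through $\gamma$.

(iv) Use (iii), the dual of \ref{c2} for $\E_{/t}$, and \ref{c3}.

(v) The first claim is \ref{c4}. For the second, $S_m\C$ is equivalent to the $\infty$-category of chains $x_1\to\dots\to x_m$, and $S_m\E$ to the category of chains of inflations. Given any chain $x$ in $\E$, the objects $y_k=x_k\oplus\bigoplus_{j<k}Cx_j$ form a chain of inflations, using the maps $x_k\rightarrowtail x_{k+1}\oplus Cx_k$. The projection $y\to x$ is a natural weak equivalence. So chains of inflations and arbitrary chains have the same localisation, and \ref{c4} applies.
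\end{proof}

\begin{thebibliography}{CDH+25}

\bibitem[CDH+23]{CDH1}
B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle,
\emph{Hermitian K-theory for stable $\infty$-categories I: Foundations},
Selecta Math.\ \textbf{29} (2023), article 10.

\bibitem[CDH+25]{CDH2}
B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle,
\emph{Hermitian K-theory for stable $\infty$-categories II: Cobordism categories and additivity},
Acta Math.\ \textbf{235} (2025), 149--400. Numbering follows arXiv:2009.07224, as cited in \cite{MS24}.

\bibitem[Cis19]{Cis19}
D.-C.~Cisinski, \emph{Higher categories and homotopical algebra},
Cambridge Studies in Advanced Mathematics \textbf{180}, Cambridge University Press, 2019.

\bibitem[HS21]{HS}
F.~Hebestreit and W.~Steimle, \emph{Stable moduli spaces of hermitian forms}, with an appendix by Y.~Harpaz, arXiv:2103.13911.

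\bibitem[HA]{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[MS24]{MS24}
D.~Marlowe and M.~Schlichting, \emph{Higher $K$-theory of forms III: from chain complexes to derived categories}, arXiv:2411.09401.

\bibitem[Sch11]{Sch11}
M.~Schlichting, \emph{Higher algebraic $K$-theory}, in: Topics in algebraic and topological $K$-theory, Lecture Notes in Math.\ \textbf{2008}, Springer, 2011, 167--241.

\bibitem[Sch21]{Sch21}
M.~Schlichting, \emph{Higher $K$-theory of forms I. From rings to exact categories}, J.\ Inst.\ Math.\ Jussieu \textbf{20} (2021), 1205--1273.

\bibitem[Sch24]{Sch24}
M.~Schlichting, \emph{Higher $K$-theory of forms II. From exact categories to chain complexes}, arXiv:2411.08746.

\end{thebibliography}
\end{document}
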